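\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\n}{\mathbf n}
\newcommand{\R}{\mathbf R}
\newcommand{\U}{\mathcal U}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wcon}{\rightharpoonup}

\numberwithin{equation}{section}

\begin{document}

\title[Weak solutions to the Perona-Malik equation]{Infinitely many weak solutions to the Perona-Malik equation in all dimensions: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Yan that the Neumann problem for the Perona-Malik equation on a smooth bounded convex domain has infinitely many Lipschitz weak solutions for every smooth nonconstant initial datum, together with the almost gradient maximum principle. We treat the flux as an independent unknown and measure its failure to be the Perona-Malik flux by a polynomial vector. One identity for this vector supplies all the geometry needed for convex integration. The solutions are then obtained by adding cosine waves in a direct iteration, with no computation of a lamination hull, no inverse of the divergence and no Baire category argument.
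\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with outer unit normal $\n$, let $T>0$, and put $\Omega_T=\Omega\times(0,T)$. This paper concerns the problem
\begin{equation}\label{PM}
\begin{cases} u_t=\dv\sigma(Du) &\mbox{in $\Omega_T$,}\\
\partial u/\partial\n=0 &\mbox{on $\partial\Omega\times(0,T)$,}\\
u(\cdot,0)=u_0 &\mbox{in $\Omega$,}
\end{cases}
\qquad \sigma(p)=\frac{p}{1+|p|^2},
\end{equation}
where $D$ and $\dv$ act on the space variables. The initial datum is assumed to satisfy
\begin{equation}\label{data}
M:=\|Du_0\|_{L^\infty(\Omega)}>0,\qquad \partial u_0/\partial\n=0\;\;\mbox{on $\partial\Omega$.}
\end{equation}

{\sc Perona \& Malik} \cite{PM} proposed (\ref{PM}) as a way to remove noise from an image without blurring its edges. The size of the flux is $|\sigma(p)|=\rho(|p|)$, where
\[
\rho(s)=\frac{s}{1+s^2}
\]
increases on $[0,1]$ and decreases on $[1,\infty)$. Thus the equation diffuses forward where $|Du|<1$, and backward in the direction of the gradient where $|Du|>1$. In one dimension there is no global classical solution if $|Du_0|$ takes values on both sides of $1$; see \cite{Go,KK}.

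A function $u\in W^{1,\infty}(\Omega_T)$ is called a \emph{weak solution} to (\ref{PM}) if
\begin{equation}\label{weak}
\begin{split}
\int_\Omega u(x,s)\zeta(x,s)\,dx+\int_0^s\!\!\int_\Omega\big(-u\zeta_t&+\sigma(Du)\cdot D\zeta\big)\,dxdt\\
&=\int_\Omega u_0(x)\zeta(x,0)\,dx
\end{split}
\end{equation}
whenever $\zeta\in C^\infty(\bar\Omega_T)$ and $0\le s\le T$. {\sc Zhang} \cite{Zh} constructed infinitely many such solutions for $n=1$ by convex integration. {\sc Kim \& Yan} treated radial data in \cite{KY0} and general data on convex domains in \cite{KY1}. Our purpose is to give a short proof of the main theorem of \cite{KY1}, which we state as follows.

\begin{thm}\label{thm:main}
Let $0<\alpha<1$, let $\Omega$ be bounded and convex with $\partial\Omega$ of class $C^{2+\alpha}$, and let $u_0\in C^{2+\alpha}(\bar\Omega)$ satisfy $(\ref{data})$. Then, for every $L>\max\{M,1/M\}$, problem $(\ref{PM})$ has infinitely many weak solutions $u$ with $\|Du\|_{L^\infty(\Omega_T)}\le L$. In particular, if $M\ge1$ and $\lambda>0$, there are infinitely many weak solutions with
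\[
\|Du\|_{L^\infty(\Omega_T)}\le\|Du_0\|_{L^\infty(\Omega)}+\lambda.
\]
\end{thm}

The proof in \cite{KY1} introduces a potential $v$ with $\dv v=u$ and studies a differential inclusion for the space-time Jacobian of $(u,v)$. It computes the lamination hull of the constraint set, corrects each oscillation by a right inverse of the divergence, proves a density theorem for piecewise $C^1$ functions, and concludes by Baire's theorem. This method was extended to other profiles in \cite{KY2} and to systems in \cite{Ya}. More recently, {\sc Guo, Kim \& Yan} \cite{GKY} simplified the building blocks of the general theory by writing the corrector explicitly.

We work with pairs $(u,\beta)$ satisfying the linear equation $u_t=\dv\beta$, and we seek to achieve $\beta=\sigma(Du)$. The argument rests on two observations.

The first concerns the vector $w=p-\beta-(p\cdot\beta)p$, which vanishes exactly when $\beta=\sigma(p)$. If $p$ is moved in the direction of $w$, and $\beta$ in an explicit orthogonal direction, then $w$ is merely multiplied by a quadratic polynomial. This identity (Lemma \ref{lem:seg}) gives at once a direction in which to oscillate, a lower bound for the amplitude, and the bound $|p|<L$. It replaces the whole analysis of rank-one connections.

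The second is that a single oscillation need not bring the pair close to the constraint. It is enough that the oscillation be comparable in $L^2$ to the current error. The gradients of the iterates converge strongly by an integration by parts, so the oscillations tend to zero, and the errors go with them. Hence cosine waves on finitely many balls suffice at each step, and all iterates are classical functions.

Several ingredients come from earlier work. Starting from the solution of a modified forward problem is the strategy of \cite{Zh,KY1}. The set $S$ below, the vector $w$ in its definition, and the segments that fill it all occur in \cite{KY1}; what we add is the closed formula for the segments and the short verification that it allows. Our waves are a time-independent-phase version of those of \cite{GKY}, written for the flux instead of its potential. The use of the flux as an unknown and of an $L^2$ perturbation property follows {\sc De Lellis \& Sz\'ekelyhidi} \cite{DS,Sz}. Obtaining strong convergence of gradients from fast uniform convergence is an idea of {\sc M\"uller \& \v Sver\'ak} \cite{MS}. Apart from textbook real analysis, the only result used without proof is the classical solvability of uniformly parabolic problems (Theorem \ref{thm:cl}), on which \cite{KY1} also relies.

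Section 2 treats the forward problem. Section 3 reduces existence to a perturbation property, and Section 4 provides the segments and the waves. In Section 5 we choose a class of pairs, and in Section 6 we verify the perturbation property for it and deduce Theorem \ref{thm:main}.

Throughout, $\Omega$, $u_0$ and $L$ are as in Theorem \ref{thm:main}, and $\|\cdot\|_2$ is the norm of $L^2(\Omega_T)$. We set $\delta=\rho(L)=\rho(1/L)$. Since $L>1$,
\begin{equation}\label{rho}
\rho\le\tfrac12,\qquad \rho(s)>\delta\iff 1/L<s<L.
\end{equation}

\section{Preliminaries on the forward problem}

\subsection{Uniformly parabolic Neumann problems}
The following is a special case of the classical theory of the conormal problem; see \cite[Theorem 13.24]{Ln}. For fluxes of the form below, the conormal condition $A(Du)\cdot\n=0$ is the same as the Neumann condition.

\begin{thm}\label{thm:cl}
Let $A(p)=f(|p|^2)p$ with $f\in C^\infty([0,\infty))$, and suppose that the eigenvalues of the symmetric matrices $DA(p)$, $p\in\R^n$, lie in a fixed compact subset of $(0,\infty)$. Then the problem
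\begin{equation}\label{fwd}
u_t=\dv A(Du)\;\mbox{ in $\Omega_T$},\quad \partial u/\partial\n=0\;\mbox{ on $\partial\Omega\times[0,T]$},\quad u(\cdot,0)=u_0
\end{equation}
has a solution $u\in C^{2+\alpha,1+\alpha/2}(\bar\Omega_T)$.
\end{thm}

The gradient maximum principle for (\ref{fwd}) is known \cite{K,KY1}. We prove it by doubling the space variable, as in \cite{AC}, which requires no further regularity of $u$.

\begin{lem}\label{lem:grad}
The solution in Theorem \ref{thm:cl} satisfies $|Du|\le M$ on $\bar\Omega_T$.
\end{lem}

\begin{proof}
It suffices to show, for each $\epsilon>0$, that
\[
Z(x,y,t)=u(x,t)-u(y,t)-M|x-y|-\epsilon t\le0\quad\mbox{on $\bar\Omega\times\bar\Omega\times[0,T]$.}
\]
This holds if $x=y$, and by convexity also if $t=0$. Suppose that $Z$ has a positive maximum at $(x,y,t)$. Then $x\ne y$, $t>0$, and $u_t(x,t)-u_t(y,t)\ge\epsilon$. Put $e=(x-y)/|x-y|$.

1. We claim that $Du(x,t)=Me$. This is clear if $x\in\Omega$. If $x\in\partial\Omega$, maximality gives $Du(x,t)-Me=c\,\n(x)$ with $c\ge0$. The Neumann condition gives $c=-Me\cdot\n(x)$, and $e\cdot\n(x)\ge0$ by convexity. Hence $c=0$, and moreover $e\cdot\n(x)=0$. In the same way, $Du(y,t)=Me$.

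2. If both $x$ and $y$ lie on $\partial\Omega$, then by Step 1 the supporting hyperplane at $x$ passes through $y$, so $\n(x)=\n(y)$. In every case, therefore, there is an open half-space of vectors $\xi$ such that $x+s\xi$ and $y+s\xi$ belong to $\Omega$ for small $s>0$. For such $\xi$, the function $s\mapsto Z(x+s\xi,y+s\xi,t)$ has a maximum at $s=0$, where its derivative vanishes by Step 1. So $H=D^2u(x,t)-D^2u(y,t)$ satisfies $\xi\cdot H\xi\le0$ on a half-space, and hence on $\R^n$. As the equation holds on $\bar\Omega_T$ by continuity, we reach the contradiction
\[
\epsilon\le u_t(x,t)-u_t(y,t)=\tr\big(DA(Me)H\big)\le0.\qedhere
\]
\end{proof}

\subsection{An increasing modification of the profile}

\begin{lem}\label{lem:mod}
There exist $\theta>0$ and $\rho^*\in C^\infty([0,\infty))$ such that $\theta\le(\rho^*)'\le1$ and
\[
\rho^*=\rho\;\mbox{ on $[0,1/L]$},\qquad \rho^*\le\rho\;\mbox{ on $[0,M]$},\qquad\rho^*(M)<\rho(M).
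\]
\end{lem}

\begin{proof}
Fix $b$ with $1/L<b<\min\{M,1/M\}$. Then $0<\rho'(b)\le\rho'\le1$ on $[0,b]$, and $\rho\ge\rho(b)$ on $[b,M]$. Take a smooth function $0\le\chi\le1$ equal to $1$ on $[0,1/L]$ and to $0$ on $[b,\infty)$. Let $\kappa=\int_0^b(1-\chi)\rho'>0$, choose $0<\theta<\min\{\rho'(b),\kappa/M\}$, and define
\[
\rho^*(s)=\int_0^s\big(\chi\rho'+(1-\chi)\theta\big).
\]
Then $\theta\le(\rho^*)'\le1$. The difference $\rho(s)-\rho^*(s)=\int_0^s(1-\chi)(\rho'-\theta)$ is zero on $[0,1/L]$, nonnegative on $[0,b]$, and at least $\kappa-\theta M>0$ on $[b,M]$.
\end{proof}

\section{General setup: existence from a perturbation property}

\subsection{Admissible classes}
By a \emph{flux pair} we mean a pair $(u,\beta)$ such that $u$, $u_t$, $Du$, $D^2u$ and $\beta\colon\bar\Omega_T\to\R^n$ are continuous on $\bar\Omega_T$, $u(\cdot,0)=u_0$, and
\begin{equation}\label{lin}
\int_\Omega(u_t\zeta+\beta\cdot D\zeta)\,dx=0\qquad\forall\;\zeta\in C^\infty(\bar\Omega_T),\;t\in[0,T].
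\end{equation}
Adding to a flux pair any $(\varphi,\psi)\in C_c^\infty(\Omega_T;\R^{1+n})$ with $\varphi_t=\dv\psi$ gives another flux pair. A set $\U$ of flux pairs is an \emph{admissible class} if $|Du|\le L$ for all $(u,\beta)\in\U$.

\begin{defn}\label{def:P}
An admissible class $\U$ has the \emph{perturbation property} with constant $C$ if, for all $(u,\beta)\in\U$ and $\epsilon>0$, there exists $(\varphi,\psi)\in C_c^\infty(\Omega_T;\R^{1+n})$ such that
\[
(u+\varphi,\beta+\psi)\in\U,\qquad|\varphi|+|\varphi_t|\le\epsilon,\qquad\|\beta-\sigma(Du)\|_2\le C\|D\varphi\|_2.
\]
\end{defn}

\subsection{General existence theorem by iteration}

\begin{thm}\label{thm:gen}
Suppose that $\U$ has the perturbation property. Then for each $(u_1,\beta_1)\in\U$ and $\eta>0$ there is a weak solution $u$ to $(\ref{PM})$ with $|u-u_1|\le\eta$ and $|Du|\le L$ a.e.\ in $\Omega_T$.
\end{thm}

\begin{proof}
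1. Let $\epsilon_0=\eta$. Given $(u_k,\beta_k)\in\U$, choose $\epsilon_k>0$ with
\[
\epsilon_k\le\epsilon_{k-1}/2,\qquad\epsilon_k\|\Delta u_k\|_{L^1(\Omega_T)}\le1/k,
\]
and let $(u_{k+1},\beta_{k+1})\in\U$ be the perturbed pair of Definition \ref{def:P} with $\epsilon=\epsilon_k$. Then $u_k$ and $(u_k)_t$ converge uniformly, and $|Du_k|\le L$. So the limit $u$ of $u_k$ lies in $W^{1,\infty}(\Omega_T)$, $|Du|\le L$ a.e., and $Du_k\wcon Du$ weakly in $L^2$. Moreover, $u=u_k$ on $\partial\Omega_T$ and $|u-u_k|\le2\epsilon_k$; in particular, $|u-u_1|\le\eta$.

2. Integration by parts in $x$ gives
\[
\|Du-Du_k\|_2^2=\int_{\Omega_T}(Du-Du_k)\cdot Du+\int_{\Omega_T}(u-u_k)\Delta u_k.
\]
The first integral tends to $0$ by weak convergence, and the second is at most $2/k$ in absolute value. Thus $Du_k\to Du$ strongly in $L^2$, and consequently
\[
\|\beta_k-\sigma(Du_k)\|_2\le C\|Du_{k+1}-Du_k\|_2\to0.
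\]
Since $\sigma$ is Lipschitz, $\beta_k\to\sigma(Du)$ in $L^2$.

3. Integrating (\ref{lin}) for $(u_k,\beta_k)$ over $(0,s)$ and letting $k\to\infty$, we obtain
\begin{equation}\label{weak2}
\int_0^s\!\!\int_\Omega\big(u_t\zeta+\sigma(Du)\cdot D\zeta\big)\,dxdt=0\quad\forall\;\zeta\in C^\infty(\bar\Omega_T),\;s\in[0,T].
\end{equation}
As $u(\cdot,0)=u_0$, integration by parts in $t$ shows that this is equivalent to (\ref{weak}).
\end{proof}

\section{Geometric considerations: segments and waves}

\subsection{The set $S$ and its segments}
For $p,\beta\in\R^n$, define
\begin{equation}\label{w}
w(p,\beta)=p-\beta-(p\cdot\beta)p=(I+p\otimes p)\big(\sigma(p)-\beta\big).
\end{equation}
The second expression shows that $|w|\ge|\beta-\sigma(p)|$, and that $w=0$ if and only if $\beta=\sigma(p)$. Consider the open set
\[
S=\big\{(p,\beta)\in\R^{2n}\;\big|\;\beta\cdot w(p,\beta)>\delta\,|w(p,\beta)|\big\}.
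\]
In words, $(p,\beta)\in S$ when $w\ne0$ and the component of $\beta$ in the direction of $w$ exceeds $\delta$.

\begin{lem}\label{lem:seg}
Let $(p,\beta)\in S$. Then $|p|<L$, and there exist $q,\gamma\in\R^n$ with $|q|=1$ and $\gamma\cdot q=0$ such that
\[
(p+sq,\,\beta+s\gamma)\in S\qquad\mbox{whenever $|s|\le|\beta-\sigma(p)|/L$.}
\]
\end{lem}

\begin{proof}
1. Write $w=w(p,\beta)$ and set
\[
q=\frac{w}{|w|},\qquad p'=p-(p\cdot q)q,\qquad a=\frac{\beta\cdot q}{1+|p'|^2}>0,\qquad\gamma=-ap'.
\]
Then $\gamma\cdot q=0$ and $p\cdot\gamma+\beta\cdot q=a$. So $p_s=p+sq$ and $\beta_s=\beta+s\gamma$ satisfy
\[
\beta_s\cdot q=\beta\cdot q>\delta,\qquad p_s\cdot\beta_s=p\cdot\beta+as.
\]
It follows that
\begin{equation}\label{key}
\begin{split}
w(p_s,\beta_s)&=(1-p\cdot\beta-as)(p+sq)-\beta+asp'\\
&=w+s(1-p\cdot\beta)q-as(p-p')-as^2q\\
&=\big(|w|+cs-as^2\big)\,q,
\end{split}
\end{equation}
where $c=1-p\cdot\beta-a\,p\cdot q$.

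2. The quadratic in (\ref{key}) has roots $s_-<0<s_+$, with $as_+|s_-|=|w|$. Between the roots, $w(p_s,\beta_s)$ is a positive multiple of $q$. Since $\beta_s\cdot q>\delta$, we have $(p_s,\beta_s)\in S$ for $s_-<s<s_+$.

3. At the roots we have $\beta_s=\sigma(p_s)$, so that
\[
\rho(|p_{s_\pm}|)=|\beta_{s_\pm}|\ge\beta\cdot q>\delta.
\]
By (\ref{rho}), $|p_{s_\pm}|<L$ and $a\le\beta\cdot q\le\frac12$. Hence $|p|<L$ and $s_+-s_-<2L$, and finally
\[
|\beta-\sigma(p)|\le|w|=as_+|s_-|<L\min\{s_+,|s_-|\}.\qedhere
\]
\end{proof}

\subsection{Localized waves}

\begin{lem}\label{lem:wave}
Let $|q|=1$, $\gamma\cdot q=0$ and $g\in C_c^\infty(\R^{n+1})$. There exist smooth pairs $(\varphi_N,\psi_N)$, supported in the support of $g$, such that $(\varphi_N)_t=\dv\psi_N$ and, uniformly as $N\to\infty$,
\[
|\varphi_N|+|(\varphi_N)_t|\to0,\qquad(D\varphi_N,\psi_N)-g\cos(Nq\cdot x)\,(q,\gamma)\to0.
\]
In particular, $\int|D\varphi_N|^2\to\frac12\int g^2$.
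\end{lem}

\begin{proof}
Let $h=-N^{-2}g(x,t)\cos(Nq\cdot x)$ and
\[
\varphi_N=q\cdot Dh,\qquad\psi_N=h_t\,q+(q\cdot D\varphi_N)\gamma-(\gamma\cdot D\varphi_N)q.
\]
The divergences of the last two terms cancel, so $\dv\psi_N=q\cdot Dh_t=(\varphi_N)_t$. The phase does not depend on $t$, so $h_t$, $\varphi_N$ and $(\varphi_N)_t$ are $O(1/N)$, while $D\varphi_N=g\cos(Nq\cdot x)\,q+O(1/N)$. Since $|q|=1$ and $\gamma\cdot q=0$, this gives $\psi_N=g\cos(Nq\cdot x)\,\gamma+O(1/N)$. The last assertion follows from the Riemann-Lebesgue lemma.
\end{proof}

\section{Choice of the admissible class}

Let $\U$ be the set of flux pairs $(u,\beta)$ such that, at each point of $\bar\Omega_T$,
\begin{equation}\label{class}
\mbox{either}\quad(Du,\beta)\in S,\quad\mbox{or}\quad\beta=\sigma(Du)\;\mbox{ and }\;|Du|\le L.
\end{equation}
By Lemma \ref{lem:seg}, $\U$ is an admissible class.

To find an element of $\U$, take $\rho^*$ from Lemma \ref{lem:mod} and define $A(p)=\rho^*(|p|)\,p/|p|$, with $A(0)=0$. This flux equals $\sigma$ near the origin, so it has the form $f(|p|^2)p$ with $f$ smooth. The eigenvalues of $DA(p)$ for $p\ne0$ are among the numbers $(\rho^*)'(|p|)$ and $\rho^*(|p|)/|p|$, which lie in $[\theta,1]$. Let $u^*$ be the solution of (\ref{fwd}) given by Theorem \ref{thm:cl}, and put $\beta^*=A(Du^*)$.

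\begin{lem}\label{lem:start}
The pair $(u^*,\beta^*)$ belongs to $\U$, and $u^*$ is not a weak solution to $(\ref{PM})$.
\end{lem}

\begin{proof}
1. Since $\beta^*\cdot\n=0$ on $\partial\Omega$, the divergence theorem shows that $(u^*,\beta^*)$ is a flux pair. Fix a point of $\bar\Omega_T$ and write $p=Du^*$, $s=|p|$. By Lemma \ref{lem:grad}, $s\le M<L$. If $\rho^*(s)=\rho(s)$, the second alternative in (\ref{class}) holds. Otherwise $\rho^*(s)<\rho(s)$ and $s>1/L$. Then by (\ref{w}), $w(p,\beta^*)$ is a positive multiple of $p$, and the component of $\beta^*$ in this direction is $\rho^*(s)>\rho^*(1/L)=\delta$. Thus $(p,\beta^*)\in S$.

2. Suppose that $u^*$ is a weak solution. Comparing (\ref{weak2}) with (\ref{lin}), we get
\[
\int_{\Omega_T}\big(\sigma(Du^*)-\beta^*\big)\cdot D\zeta=0
\]
for all $\zeta\in C^\infty(\bar\Omega_T)$, and by density for $\zeta=u^*$. For this choice the integrand is $(\rho-\rho^*)(|Du^*|)\,|Du^*|$. It is continuous and nonnegative on $\bar\Omega_T$, and it is positive at any point $(x,0)$ with $|Du_0(x)|=M$. This is a contradiction.
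\end{proof}

\section{Perturbation property and proof of Theorem \ref{thm:main}}

\subsection{The perturbation property of $\U$}

\begin{thm}\label{thm:pert}
The class $\U$ has the perturbation property with $C=6L$.
\end{thm}

\begin{proof}
Let $(u,\beta)\in\U$ and $\epsilon>0$. Write $z=(x,t)$ and $d=|\beta-\sigma(Du)|$. The set $O=\{z\in\Omega_T\;|\;d(z)>0\}$ is open, and $(Du,\beta)\in S$ on $O$. If $O$ is empty, take $(\varphi,\psi)=0$.

1. Fix $z_0\in O$. Let $q,\gamma$ be given by Lemma \ref{lem:seg} for $(Du(z_0),\beta(z_0))$, and put $\tau=d(z_0)/L$. By continuity and the openness of $S$, every sufficiently small closed ball $B\subset O$ centered at $z_0$ has the following two properties: $d\le2d(z_0)$ on $B$, and the compact set
\[
E=\big\{(Du(z)+sq,\;\beta(z)+s\gamma)\;\big|\;z\in B,\;|s|\le\tau\big\}
\]
is contained in $S$. We call such balls \emph{good}.

2. Given a good ball $B$, choose a smooth function $g$ supported in its interior with $0\le g\le\tau$ and $\int g^2>\tau^2|B|/2$. Apply Lemma \ref{lem:wave}. On $B$, the distance from $(Du+D\varphi_N,\beta+\psi_N)$ to $E$ tends to zero uniformly. Also,
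\[
\lim_{N\to\infty}\int_B|D\varphi_N|^2>\frac{\tau^2|B|}{4}\ge\frac1{16L^2}\int_Bd^2.
\]
Fixing a large $N$, we obtain a smooth pair $(\varphi^B,\psi^B)$, supported in the interior of $B$, such that $\varphi^B_t=\dv\psi^B$, $|\varphi^B|+|\varphi^B_t|\le\epsilon$, and
\[
(Du+D\varphi^B,\beta+\psi^B)\in S\;\mbox{ on $B$},\qquad\int_Bd^2\le16L^2\int_B|D\varphi^B|^2.
\]

3. By Vitali's covering theorem, countably many disjoint good balls cover almost all of $O$. Finitely many of them, say $B_1,\dots,B_m$, satisfy $\sum_i\int_{B_i}d^2\ge\frac12\|d\|_2^2$. Let $(\varphi,\psi)=\sum_i(\varphi^{B_i},\psi^{B_i})$. Since the supports are disjoint, $(u+\varphi,\beta+\psi)\in\U$, $|\varphi|+|\varphi_t|\le\epsilon$, and $\|d\|_2^2\le32L^2\|D\varphi\|_2^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:start} and Theorems \ref{thm:pert} and \ref{thm:gen}, the function $u^*$ is a uniform limit of weak solutions satisfying $\|Du\|_{L^\infty(\Omega_T)}\le L$. Since $u^*$ is not itself a weak solution, there must be infinitely many of them. If $M\ge1$ and $\lambda>0$, then $L=M+\lambda$ exceeds $\max\{M,1/M\}$, which gives the last statement of the theorem. \qed

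\end{document}
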